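# Exact Scaling Exponents for the Thermal Re-emission Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the re-emission model of etching with its line-of-sight constraint kept intact. In 2+1 dimensions, the flux-driven growth of a pit is solved exactly, at finite slopes, for arbitrary sticking coefficients and to all orders of re-emission. The exponents are $\alpha=z=\beta=1$ up to a sharp threshold in the sticking coefficients, beyond which they vary continuously with $\alpha+z=2$. The self-similar pit has no growing shape mode. With diffusion and noise included we prove $\beta\le1$, which excludes the earlier analytical value $12/11$. In 1+1 dimensions we prove dynamic scaling, with explicit exponents, for the noiseless small-slope equation started from a class of homogeneous random surfaces. Pure re-emission again gives $\alpha=z=\beta=1$.

PACS: 68.35.Ct, 05.40.-a, 05.70.Ln, 81.65.Cf

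Surfaces driven out of equilibrium commonly roughen according to power laws [1]. Their vertical scale grows as $t^\beta$, their lateral scale grows as $t^{1/z}$, and the roughness exponent $\alpha=\beta z$ relates the two. For local dynamics, the Kardar-Parisi-Zhang (KPZ) equation [2] provides the standard description. Plasma-etched silicon roughens much faster than this equation allows, with all three exponents close to unity [3].

The accepted explanation is non-local. An etchant particle that fails to react on first impact is re-emitted and may react elsewhere. A valley floor collects such particles from the surrounding walls, whereas a summit collects none, so valleys deepen. The same visibility constraint underlies the shadowing instability of deposited films [4].

The transport equations were first used to compute etch profiles [5]. Zhao, Drotar and co-workers applied them to roughening and found $\alpha\approx\beta\approx z\approx1$ numerically [3,6]. Chattopadhyay [7] mapped the model approximately onto the non-local KPZ equation of Ref. [8]. He obtained $\alpha=24/23$ and $z=22/23$ in 2+1 dimensions, and KPZ behaviour in 1+1 dimensions. Related equations for snow ablation [9] and redeposition [10] have been treated by small-amplitude analysis and simulation. We know of no derivation of the exponents that retains the visibility constraint.

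Here we give such a derivation in two settings: separated pits in 2+1 dimensions, and a fully interacting random surface in 1+1 dimensions. In both, the roughness develops from the initial surface. For a surface continually driven by noise we obtain an upper bound only.

The model [3,6] reads

$$\partial_t h=\nu\nabla^2h-\sqrt{1+(\nabla h)^2}\;\Phi+\eta,\qquad \Phi=\sum_{m\ge0}s_mF_m, \tag{1}$$

$$F_{m+1}(X)=(1-s_m)\int K(X,X')F_m(X')\,dA',\qquad K=\frac{Z\cos\gamma\,\cos\gamma'}{\pi|X-X'|^2}. \tag{2}$$

Here $\eta$ is Gaussian noise, $F_m$ is the flux of particles already re-emitted $m$ times, and $s_m\in[0,1]$ is their sticking coefficient. The chord between the surface points $X$ and $X'$ makes angles $\gamma$ and $\gamma'$ with the two normals. The factor $Z$ is one if the points see each other and zero otherwise.

The view factor $f=\int K\,dA'\le1$ is the cosine-weighted fraction of directions in which $X$ sees the surface. In units of the incident flux we write $F_0=1-\sigma f$. The choice $\sigma=1$ describes a thermal source with shadowing, and $\sigma=0$ is the uniform primary flux of Ref. [7], where also $s_0=0$ and $s_1=1$. We shall need

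$$p_m=s_m\prod_{j<m}(1-s_j),\qquad b=s_1(1-s_0)-\sigma s_0 . \tag{3}$$

By induction $F_m\le\prod_{j<m}(1-s_j)$, so that $0\le\Phi\le\sum p_m\le1$.

We begin in 2+1 dimensions. Rescaling $\vec r$, $h$ and $t$ by a common factor preserves the flux term of eqn.(1) and makes the other two terms small at large scales. This motivates setting $\nu=\eta=0$ for now, so that the surface recedes along its normal with speed $\Phi$.

Consider a plateau containing a spherical cap of radius $R$ and depth $H\le R$. Any two points of the cap see each other, and neither sees the plateau. Moreover $\cos\gamma=\cos\gamma'=|X-X'|/2R$, so $K=1/4\pi R^2$ is constant. This is the classical integrating-sphere property, used in Ref. [11] to sum multiple scattering in a crater of fixed shape.

The cap has area $2\pi RH$, so $f=H/2R$. Every $F_m$ is therefore uniform on it, and

$$\Phi=v(f)\equiv(1-\sigma f)\sum_m p_mf^m=s_0+bf+O(f^2). \tag{4}$$

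A sphere with uniform normal velocity remains a sphere. The plateau recedes with speed $s_0$, and the two faces meet in a sharp rim of radius $\ell=2R\sqrt{f(1-f)}$. The non-local problem thus reduces exactly to

$$\dot R=v(f),\qquad \dot H=v(f)-s_0, \tag{5}$$

$$\dot f=\frac{\Gamma(f)}{2R},\qquad \Gamma(f)=(1-2f)\,v(f)-s_0 . \tag{6}$$

We have $\Gamma(0)=0$, $\Gamma'(0)=b-2s_0$ and $\Gamma(1/2)=-s_0\le0$. Since $\dot R\le1$, the integral $\int dt/R$ diverges. Hence $f$ tends monotonically to a zero of $\Gamma$ in $[0,1/2]$.

If $b>2s_0$, the zero at the origin repels. Every cap then tends to a shape with $f_*>0$ and $v(f_*)>0$. Both $H$ and $\ell$ become proportional to $t$, so

$$\alpha=z=\beta=1\qquad(b>2s_0). \tag{7}$$

If $b<2s_0$, a sufficiently shallow cap has $f\to0$ and $R\simeq s_0t$. Eqns.(5) and (6) give $d\ln f/d\ln R=b/2s_0-1+O(f)$. The correction is integrable, because $f$ decays as a power of $R$. Thus $H\propto t^\beta$ and $\ell^2\simeq2RH\propto t^{1+\beta}$, with

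$$\beta=\frac{b}{2s_0},\qquad z=\frac{4s_0}{b+2s_0},\qquad \alpha=\frac{2b}{b+2s_0}\qquad(b<2s_0). \tag{8}$$

The relation $\alpha+z=2$ holds in both regimes without having been imposed.

For a shadowed source with $s_1=1$, eqn.(7) applies for all $s_0<1/4$. The growth exponent falls continuously from one to zero over $1/4<s_0<1/2$, and shallow pits heal for $s_0>1/2$.

For the parameters of Ref. [7], $v=f$ and every cap tends to a hemisphere with $R\simeq t/2$. An array with one hemisphere of radius $R=t/2$ in each $L\times L$ cell has, until the pits touch, the squared width

$$W^2=\frac{\pi R^4}{2L^2}-\frac{4\pi^2R^6}{9L^4}.$$

So $W/L$ depends only on $t/L$, which is finite-size scaling with $\alpha=z=1$.

We next show that the self-similar cap behind eqn.(7) has no growing shape mode. Displace it radially by a small smooth function $\rho(\vartheta,\varphi)$, with $\vartheta$ measured from the bottom. The pit stays convex, so $Z=1$ inside it.

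Take $R=1$ for the moment. Let $\hat x,\hat x'$ be unit vectors from the centre, and put $\mu=\hat x\cdot\hat x'$ and $\rho'=\rho(\hat x')$. To first order,

$$|X-X'|\cos\gamma=1-\mu+\rho-\mu\rho'+\hat x'\cdot\nabla\rho,$$

$$|X-X'|^2=2(1-\mu)(1+\rho+\rho'),\qquad dA'=(1+2\rho')\,d\Omega',$$

with the symmetric expression for $\cos\gamma'$. Writing $G=\ln(1-\mu)$, we find

$$\delta(K\,dA')=\frac{d\Omega'}{4\pi}\left[\rho'-\rho-\nabla\rho\cdot\nabla G-\nabla'\rho'\cdot\nabla'G\right]. \tag{9}$$

We integrate this over the cap, using $\nabla^2G=4\pi\delta(\hat x,\hat x')-1$. Put $V=1-f$, and let "const" denote any term independent of $\hat x$. The shift of the rim contributes only such a term, since the unperturbed kernel is constant.

The first two terms of eqn.(9) give $\text{const}-f\rho$. The field $\int\nabla G\,d\Omega'/4\pi$ is axisymmetric with divergence $V$, so it equals $V\tan(\vartheta/2)\,\hat e_\vartheta$. Integrating the last term by parts gives

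$$\rho+\text{const}-\frac1{4\pi}\oint\rho'\,\partial_{n'}G\,dl'.$$

In the stereographic coordinate $\zeta=\tan(\vartheta/2)e^{i\varphi}$, the function $G$ equals $2\ln|\zeta-\zeta'|$ plus terms depending on one point only. On the rim, therefore,

$$\partial_{n'}G\,dl'=\left[\mathrm{Re}\,\frac{\zeta'+\zeta}{\zeta'-\zeta}+\text{const}\right]d\varphi',$$

which is the Poisson kernel up to a constant. Let $\mathcal P\rho$ be the harmonic function on the cap that equals $\rho$ on the rim. Restoring $R$, we obtain

$$R\,\delta f=V\left[\rho-\tan(\vartheta/2)\,\partial_\vartheta\rho\right]-\tfrac12\mathcal P\rho+\text{const}. \tag{10}$$

From eqn.(2), $\delta F_0=-\sigma\,\delta f$ and $\delta F_{m+1}=(1-s_m)F_m\,\delta f+\text{const}$. Summing over $m$ gives $\delta\Phi=[(v-s_0)/f]\,\delta f+\text{const}$. On the self-similar solution $\Gamma(f)=0$, so the prefactor is $2v$, and $R=vt$.

Introduce $y=\sin(\vartheta/2)/\sqrt f$, which equals one at the rim. The equation $\partial_t\rho=\delta\Phi$ becomes

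$$t\,\partial_t\rho=V(2\rho-y\,\partial_y\rho)-\mathcal P\rho+\text{const}. \tag{11}$$

We look for modes $\rho=t^\lambda e^{in\varphi}\psi(y)$ that have $\mathrm{Re}\,\lambda>0$ and are twice differentiable at the bottom. The homogeneous solution $y^{2-\lambda/V}e^{in\varphi}$ has this regularity only if it is constant, or if $n=1$ and $\lambda=V$. For $n=0$ this leaves constant $\psi$, which merely leads to another cap obeying eqn.(5).

For $n\ge1$, the radial part of $\mathcal P\rho$ is

$$\psi(1)\,y^n\left(\frac{1-f}{1-fy^2}\right)^{n/2}=\psi(1)\sum_{j\ge0}c_j\,y^{n+2j},\qquad c_j>0 .$$

In the exceptional case $n=1$, $\lambda=V$, this produces a singular term $y\ln y$ unless $\psi(1)=0$, and then $\psi\equiv0$. In all other cases we solve eqn.(11) term by term and set $y=1$. A non-zero mode requires

$$1+\sum_{j\ge0}\frac{c_j}{\lambda+V(n+2j-2)}=0 . \tag{12}$$

The imaginary part of eqn.(12) forces $\lambda$ to be real. Every term is positive if $n\ge2$ and $\lambda>0$, or if $n=1$ and $\lambda>V$. For $n=1$ the left side decreases strictly on $-V<\lambda<V$. It vanishes at $\lambda=0$, since the translation $\rho=\sin\vartheta\cos\varphi$ solves eqn.(11).

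There is consequently no positive root. No shape mode grows, and each decays at least as fast as $1/t$ relative to the size of the pit.

We now restore $\nu>0$ and the noise, and show that growth faster than eqn.(7) is impossible. Take a periodic box of side $L\ge2$. Let the noise be homogeneous, white in time and smooth below a fixed microscopic length, so that the square root in eqn.(1) is defined.

Let $h_0$ solve $\partial_th_0=\nu\nabla^2h_0+\eta$ from zero initial data, and put $\chi=h-h_0$. At an extremum of $\chi$ we have $\nabla h=\nabla h_0$. Since $0\le\Phi\le1$, the maximum of $\chi$ cannot rise, and its minimum falls no faster than $1+\max|\nabla h_0|$.

The Gaussian field $h_0$ has variance $O(t)$, while its spatial derivatives have variances bounded uniformly in $t$ and $L$. The standard estimate for Gaussian maxima [12] then gives $\langle\max|\nabla h_0|^2\rangle=O(\ln L)$. For bounded initial data it follows that

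$$W(L,t)\le\text{const}\times\left(1+t\sqrt{\ln L}\right). \tag{13}$$

Taking $L$ to be a large power of $t$ gives $\beta\le1$. Any exponents with $\alpha+z=2$ must therefore satisfy $\alpha\le1\le z$. The values of Ref. [7], for which $\beta=12/11$, violate this bound, whereas eqn.(7) saturates it.

The measured values, as quoted in Ref. [7], are $\alpha=0.96\pm0.06$, $z=1.05\pm0.08$ and $\beta=0.91\pm0.03$. The first two agree with eqn.(7). The third lies somewhat below it, on the side that eqn.(13) allows.

In 1+1 dimensions we can include diffusion and allow the pits to merge. Here $f=\frac12\sum_\pm(1-\cos\gamma_\pm)$, where $\gamma_\pm$ are the angles between the tangent and the horizons to the right and left. Let $u=-h-s_0t$ be the depth, up to a constant, and let primes now denote $x$ derivatives.

To second order in the slopes, $F_1=(1-s_0)f$ and the higher fluxes drop out. The noiseless equation is

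$$\partial_tu=\nu u''+\frac{s_0}{2}u'^2+\frac b4\left(g_+^2+g_-^2\right), \tag{14}$$

$$g_\pm(x)=\sup_{s>0}\left[\frac{u(x)-u(x\pm s)}{s}\pm u'(x)\right]. \tag{15}$$

We make no further approximation. We take $\nu>0$ and $b>0$, work on a ring of integer length $L$, and define

$$k=2s_0+\frac b2,\qquad \beta=\frac{b}{2k}\le1,\qquad z=\frac{2}{1+\beta}. \tag{16}$$

These will turn out to be the scaling exponents.

At time $t=1$ the surface is an array of parabolic pits of random depth,

$$u(x,1)=\max\Big\{0,\ \max_j\big[d_j-(x-j)^2/k\big]\Big\}. \tag{17}$$

The $L$ depths $d_j>0$ are independent, with a common continuous distribution obeying

$$-\ln\mathrm{Prob}(d>x)\simeq\kappa(\ln x)^\theta\quad(x\to\infty),\qquad \kappa>0,\ \theta>1. \tag{18}$$

The lognormal law is an example. All moments are finite.

We observe the surface at a large time $T$. We assume $4T^{1/z+\varepsilon}\le L\le T^N$, where $\varepsilon>0$ and $N$ are arbitrary but fixed. Then $M=\max_jd_j$ satisfies $\langle M^2\rangle=T^{o(1)}$.

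A change $\delta u$ alters $g_\pm$ by at most $2\max|\delta u'|$. The usual contraction argument therefore gives a unique solution, which the slope bound below makes global. The maximum principle gives $u\ge0$.

The central step is a one-sided curvature bound, of the kind Oleinik found for local conservation laws [13]. Put $w=-u''/2$. Where $w>0$, the supremum defining $g_+$ is positive and is attained at some $s>0$. Hold the horizon point $x+s$ fixed as $x$ varies, and call the bracket in eqn.(15) $g(x)$. Then

$$g'=\frac gs-2w,\qquad g''=\frac{2g}{s^2}-\frac{2w}{s}-2w'.$$

Since $g^2$ touches $g_+^2$ from below,

$$(g_+^2)''\ \ge\ 6\left(\frac gs-w\right)^2+2w^2-4g_+w'\ \ge\ 2w^2-4g_+w' . \tag{19}$$

This holds in the sense of distributions, because a switch of horizon point adds only a positive singular part. Reflection gives $(g_-^2)''\ge2w^2+4g_-w'$. Differentiating eqn.(14) twice, we find wherever $w>0$ that

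$$\partial_tw\le\nu w''+\left[s_0u'+\tfrac b2(g_+-g_-)\right]w'-kw^2 .$$

Initially $w\le1/k$. The maximum principle, applied first to smoothed initial data, yields $w\le1/kt$. Equivalently, for all $x$ and $s$,

$$u(x+s)\ge u(x)+s\,u'(x)-\frac{s^2}{kt}. \tag{20}$$

This turns the non-local equation into a local inequality. At the optimal $s$, eqn.(20) gives $g_\pm\le s/kt$, while $u\ge0$ gives $g_\pm\mp u'\le u/s$. Hence $g_\pm(g_\pm\mp u')\le u/kt$, that is,

$$0\le2g_\pm\le\pm u'+\sqrt{u'^2+4u/kt}.$$

Squaring and adding gives $g_+^2+g_-^2\le u'^2+2u/kt$, and so

$$\partial_tu\le\nu u''+\frac{k}{2z}u'^2+\frac{\beta u}{t}. \tag{21}$$

We apply eqn.(21) at the maximum of $u$, and choose $s=ktu'/2$ in eqn.(20). This gives

$$u\le Mt^\beta,\qquad u'(x)^2\le\frac{4\,u(x+s)}{kt}\quad\text{for some }|s|\le\sqrt{kM}\,t^{1/z}. \tag{22}$$

Let $C(r,T)$ be the average of $[u(x+r,T)-u(x,T)]^2$ over $x$ and over the ensemble. Eqn.(22) implies

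$$C(r,T)\le T^{o(1)}\min\left\{T^{2\beta},\ r^2T^{\beta-1}\right\}. \tag{23}$$

For the matching lower bound we follow the exceptionally deep pits, in the spirit of Kida's treatment of Burgers turbulence [14]. Fix $0<\varepsilon'<\varepsilon$, put $Y=T^{1/z+\varepsilon'}$, and define $B$ by $\mathrm{Prob}(d>B)=1/Y$. By eqn.(18), $B$ exceeds every power of $\ln T$, and $\mathrm{Prob}(d>B\ln^3T)=Y^{-1+o(1)}$.

For $T^{1/z+\varepsilon}\le r\le L/2$, consider the event that:

(i) the pit at the origin has depth $d>B\ln^3T$;

(ii) every other pit within $4Y$ of the origin or of $r$ has depth at most $B$;

(iii) $M\le T^{\varepsilon'}$.

Condition (ii) is independent of (i) and has probability at least $(1-1/Y)^{16Y+2}$. Condition (iii) fails with a probability smaller than any power of $1/T$. The event thus has probability $Y^{-1+o(1)}$. We now assume that it occurs.

We first limit the lateral spreading. In a region where $|u'|\le P(t)$, eqn.(21) shows that $U=u/t^\beta$ obeys

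$$\partial_tU\le\nu U''+\frac{kP}{2z}|U'|.$$

For any $t_1>0$, the corresponding equality is solved by

$$E(x,t)=M\exp\left[\frac{a(t)-x}{\sqrt{t_1}}+\frac{\nu t}{t_1}\right],\qquad \dot a=\frac{kP}{2z}, \tag{24}$$

and by its mirror image. Sums of these functions and constants are therefore upper barriers for $U$.

Take first $t_1=T$ and the global bound $P^2=4Mt^{\beta-1}/k$. The front $a$ then advances by at most $\sqrt{kM}\,T^{1/z}=o(Y)$. On each interval where condition (ii) ensures $u(x,1)\le B$, use $B$ plus one such front entering from each end. This gives, for all $t\le T$,

$$U\le2B\qquad\text{for }Y\le|x|\le3Y\text{ and for }|x-r|\le3Y. \tag{25}$$

Next let $H(t)$ be the maximum of $u$ on $|x|\le3Y$. By eqn.(22), we may take $P^2=4H/kt$ on $|x|\le2Y$. Accordingly we set

$$\dot a=\frac1z\sqrt{\frac{kH}{t}},\qquad a(1)=\sqrt{kd}. \tag{26}$$

On $0\le x\le2Y$, the barrier $2B+E$ dominates $U$ initially and at both ends. We evaluate it at $t=t_1$, for each $t_1\le T$, and repeat the argument for $x<0$. The result is

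$$U\le3B\quad\text{for }\ell(t)\le|x|\le3Y,\qquad \ell=a+\sqrt t\,(\nu+\ln M)<Y. \tag{27}$$

The pit therefore keeps high walls within the distance $\ell$, and these force it to deepen. As long as $H>3Bt^\beta$, the deepest point $x_*$ lies in $|x|<\ell$. At that point $u'=0$, $u''\ge-2/kt$ and $g_\pm\ge(H-3Bt^\beta)/(\ell\mp x_*)$. Since $(\ell-x_*)^{-2}+(\ell+x_*)^{-2}\ge2/\ell^2$, eqn.(14) gives, for almost every $t$,

$$\dot H\ge\frac{\beta k\,(H-3Bt^\beta)^2}{\ell^2}-\frac{2\nu}{kt}. \tag{28}$$

To combine eqns.(26) and (28), introduce $\tau=\ln t$ and

$$q=\frac{H}{d\,t^\beta},\qquad \xi=\frac{a}{\sqrt{kd}\;t^{1/z}},\qquad \omega=\frac{\sqrt q}{\xi}.$$

All three ratios equal one at $\tau=0$. Eqn.(26) reads $d\xi/d\tau=(\sqrt q-\xi)/z$, so $\xi\ge1/2$ as long as $q\ge1/2$.

During that period the corrections in eqn.(28) are of order $B/d$, $(\nu+\ln M)/\sqrt d$ and $\nu/d$. Hence, with a constant $e=O(\ln^{-3}T)$,

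$$\frac{d\ln q}{d\tau}\ge\beta\left[\min(\omega,1)^2-1\right]-e,\qquad \frac{d\ln\xi}{d\tau}=\frac{1+\beta}{2}(\omega-1). \tag{29}$$

Whenever $\omega\le1$, these relations give

$$\frac{d\ln\omega}{d\tau}\ \ge\ \frac12(1-\omega)(1-\beta\omega)-\frac e2\ \ge\ -\frac e2 . \tag{30}$$

It follows that $\omega^2\ge1-e\tau$. Eqn.(29) then yields $\ln q\ge-e\tau-e\tau^2/2$, and the right side is $O(1/\ln T)$ for $t\le T$. For large $T$, the condition $q\ge1/2$ therefore persists throughout, and $H(T)\ge d\,T^\beta/2$.

By eqn.(20), $u\ge d\,T^\beta/4$ on an interval of length $\sqrt{kd}\,T^{1/z}$ around $x_*$. By eqn.(25), $u\le2BT^\beta$ on its translate by $r$. Thus

$$\int_{|x|\le2Y}[u(x+r,T)-u(x,T)]^2\,dx\ \ge\ T^{2\beta+1/z}.$$

The same event may be centred at any of the $L$ sites. Two sites at which it occurs are more than $4Y$ apart, so their contributions add. Averaging gives

$$C(r,T)\ge Y^{-1+o(1)}\,T^{2\beta+1/z}=T^{2\beta-\varepsilon'+o(1)}.$$

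Since $\varepsilon'$ is arbitrarily small, this matches eqn.(23). Using also $W^2=\frac1{2L}\int_0^LC\,dr$, we have proved, for eqn.(14) with the initial surfaces of eqns.(17) and (18), that

$$\begin{aligned}W(T)&=T^{\beta+o(1)},\\ C(r,T)&=T^{2\beta+o(1)}&&\text{for }T^{1/z+\varepsilon}\le r\le L/2,\\ C(r,T)&\le T^{2\beta-2\varepsilon+o(1)}&&\text{for }r\le T^{1/z-\varepsilon}.\end{aligned} \tag{31}$$

The correlation length is therefore $T^{1/z+o(1)}$, and the exponents in 1+1 dimensions are

$$\beta=\frac{b}{b+4s_0},\qquad z=\frac{b+4s_0}{b+2s_0},\qquad \alpha=\frac{b}{b+2s_0}. \tag{32}$$

They satisfy $\alpha+z=2$ and do not depend on $\nu$, $\kappa$ or $\theta$. For pure re-emission, $s_0=0$, they reduce to $\alpha=z=\beta=1$. Here this happens only at $s_0=0$, whereas eqn.(7) holds over a finite range of $s_0$.

The upper bound (22) remains valid for $b=0$ and $s_0>0$, which is the noiseless KPZ equation. For the same initial surfaces it gives $W\le T^{o(1)}$. The re-emission term thus cannot be replaced by a KPZ nonlinearity, even in 1+1 dimensions.

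Two questions remain open. The first concerns 2+1 dimensions after the pits merge. The exact solution ends at that point, and we have not found a two-dimensional counterpart of eqn.(20) with which to continue. The second is a lower bound on the width under sustained noise. Noise continually regenerates curvature at small scales, so eqn.(20) no longer applies. Our results fix the ceiling $\beta\le1$ for that problem, but do not decide whether it is reached at the longest times or whether KPZ scaling eventually takes over.
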